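# Where can we detect the quantum nature of gravitational waves?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Squeezed and other nonclassical states of gravitational radiation have been proposed as evidence that gravity is quantized. We prove a restriction on their signatures that holds for every state of the free field, whatever its energy, statistics or correlations. Let $\Delta(x)$ be the distance between the output of a detector at the spacetime point $x$ and the nearest output that a classical random wave can produce. The integral of $\Delta^2$ over a spacetime region of size $L$ grows at most as $L^3$, rather than $L^4$, and this exponent is optimal. The integral over all of spacetime is bounded in terms of the number of occupied modes, however strongly they are squeezed. A homogeneous background can therefore look nonclassical only for a total time of the order of the inverse bandwidth of the detector. A homogeneous and stationary background is exactly a mixture of coherent states.

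## 1. Introduction

Dyson argued that a single graviton may be impossible to detect [1], and attention has since turned to states that contain many of them. Parikh, Wilczek and Zahariade [2] and Guerreiro [3] found that the effect of a gravitational wave (GW) on an interferometer grows exponentially with the squeezing parameter $r$. Reviewing these proposals, Coradeschi *et al.* [4] estimated that a wave with $r\approx78$, or about $10^{67}$ gravitons, would be visible to the next generation of detectors. They suggested that such an observation could establish the quantization of the field.

Carney, Domcke and Rodd [5] stressed that a large signal is not enough. A signature of the incoming state must exclude every mixture of coherent states, that is, every state with a nonnegative Glauber–Sudarshan $P$ function [6]. The strongest general results in this direction are due to Bao *et al.* [7,8], who identified two obstructions.

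The first obstruction is that nonclassical effects are suppressed by the weak coupling. This holds for any state, but it can in principle be overcome by preparing the detector in a highly nonclassical state. The second is that a detector sees a combination of many field modes, which the quantum central limit theorem tends to make classical. This requires the modes, or groups of them, to be independent. Miyauchi *et al.* [9] obtained related conclusions for Gaussian states, extending the analysis of inflation by Allen, Flanagan and Papa [10]. The relaxation theorems for free bosons in Refs. [11–13] similarly assume that the initial correlations decay with distance.

These assumptions leave out the strongly correlated, non-Gaussian states that one might hope to obtain from nonlinear gravity. Here we remove them, and show that free propagation alone confines the nonclassical signatures of any state to a small part of spacetime. The closest state-independent statement of this kind that we know is Marecki's quantum inequality [14], which limits the depth and duration of sub-vacuum field fluctuations. Our bounds concern the complete output of a detector, and so cover counting statistics and higher correlations as well.

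## 2. Detectors and classical waves

We consider linearized gravity on flat spacetime, with $\hbar=c=1$. A *mode* is a transverse traceless (TT) tensor $f(\mathbf p)$, and the inner product is $f^\dagger f'=\int d^3p\,(2\pi)^{-3}\bar f_{ij}f'_{ij}$. We take modes to be smooth for $\mathbf p\neq0$, with

$$|\partial^\alpha f(\mathbf p)|\le C_{\alpha,s}\,|\mathbf p|^{3/2-|\alpha|}(1+|\mathbf p|)^{-s}\qquad\text{for all }\alpha,s. \tag{1}$$

This class contains smooth band-limited wave packets. It also contains the modes obtained by smearing the linearized Riemann tensor with a smooth function of compact support. Translation by $x=(t,\mathbf x)$ sends $f$ to $f_x=e^{i(|\mathbf p|t-\mathbf p\cdot\mathbf x)}f$. We associate with $f$ a length $\ell(f)$ through

$$\ell(f)^2=\sup_{\mathbf p}\,2|\mathbf p|\,|f(\mathbf p)|^2 .$$

Let $\phi(f)=a(f)+a^\dagger(f)$, with $[a(f),a^\dagger(f')]=f^\dagger f'$. A state of the incoming field is specified by its normally ordered characteristic function

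$$\chi(f)=e^{\|f\|^2/2}\langle e^{i\phi(f)}\rangle .$$

We assume only that $\chi(f_x)$ is continuous in $x$, and that $\chi$ is continuous on each finite-dimensional space of modes, so that each such space has a density matrix. The state is *classical* if all these density matrices are mixtures of coherent states. Equivalently, $\chi(f)=\mathbb E\,e^{i(f,\beta)}$ for a random amplitude $\beta$, where $(f,\beta)=2\,\mathrm{Re}\,f^\dagger\beta$.

We treat two types of detector. Each is described by unit modes $e_1,\dots,e_J$, strengths $g_1,\dots,g_J$ with sum $g$, and a constant $K$.

1. **Controlled probes.** An arbitrary quantum system starts in any state uncorrelated with the field. It undergoes the couplings $\exp[iA_j\otimes\phi(e_j)]$, separated by arbitrary operations, including measurements and feedback. Each $A_j$ is Hermitian, with a finite spectrum of width $g_j$. Here $K=e^{3g^2}$. The interferometer evolution of Refs. [3,4] is of this type when the cavity photon number is bounded.
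2. **Resonant absorbers.** A set of $m$ oscillators starts in the ground state and absorbs a fraction $\eta\le1/12$ of $m$ orthonormal modes $f_a$, as through a beam splitter. Any readout is allowed. The $e_j$ are the $2m$ modes $f_a$ and $if_a$, each $g_j$ equals $\sqrt\eta$, and $K$ depends only on $m$.

Moving the detector to $x$ replaces $e_j$ by $e_{j,x}$. We call the final state of the detector, including its records, $\rho_{\rm out}(x)$. In the spirit of Hillery's nonclassical distance [15], we define

$$\Delta(x)=\inf_{\text{classical states}}\tfrac12\big\|\rho_{\rm out}(x)-\rho^{\rm cl}_{\rm out}\big\|_1 . \tag{2}$$

Thus a classical wave can reproduce the probability of every outcome to within $\Delta(x)$. We also set

$$\varepsilon=\tfrac92K(1+6g)^3g^2,\qquad \ell=\max_j\ell(e_j). \tag{3}$$

For a weak probe $\varepsilon\approx\frac92g^2$, and for an absorber $\varepsilon$ is of order $\eta$. In this notation, the weak-coupling suppression of Refs. [5,7] reads $\Delta(x)\lesssim\varepsilon$ at each point. We prove four statements that go beyond it.

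**Result 1 (bursts).** Suppose that the mean graviton number is finite. Define the operator $N$ by $f^\dagger Nf=\langle a^\dagger(f)a(f)\rangle-|\langle a(f)\rangle|^2$, and let $\mathcal N=\mathrm{Tr}[N(1+N)^{-1}]$ be the effective number of occupied modes. Then

$$\int_{\mathbb R^4}d^4x\,\Delta(x)^2\le\frac{\varepsilon^2\ell^4}{16\pi}\,\mathcal N . \tag{4}$$

**Result 2 (area law).** For every state and every $L\ge\ell$,

$$\int_{|t|\le L,\ |\mathbf x|\le L}d^4x\,\Delta(x)^2\le C\,\varepsilon^2L^3 , \tag{5}$$

where $C$ depends only on the modes $e_j$. The right side scales as the boundary of the region.

**Result 3 (homogeneous backgrounds).** If the state is invariant under spatial translations, then

$$\int_{-\infty}^{\infty}dt\,\Delta(t)^2\le\varepsilon^2T_* , \tag{6}$$

where $T_*$ depends only on the modes $e_j$. If they are supported in a bounded set $B$ of momenta, we may take $T_*=\nu\ell^4/16\pi$, with $\nu=2\,\mathrm{vol}(B)/(2\pi)^3$.

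**Result 4 (stationary backgrounds).** Every state invariant under both spatial and time translations is classical.

The paper is organized as follows. In Sec. 3 we express the detector output through the Husimi function. In Sec. 4 we construct a classical wave for an arbitrary state, and bound its error by a pair amplitude. In Sec. 5 we show that the total pair amplitude is limited, and in Sec. 6 we distribute it over spacetime to prove the four results. In Sec. 7 we discuss optimality and applications, and we conclude in Sec. 8.

## 3. Detectors and the Husimi function

Let $V\cong\mathbb C^n$ be any finite-dimensional space of modes containing those of the detector, and let $\rho$ be the state on $V$. Draw $\alpha$ from the Husimi density $\pi^{-n}\langle\alpha|\rho|\alpha\rangle$. For $2\le\sigma\le3$, set

$$y=\alpha+\sqrt{\sigma-1}\,\zeta ,$$

where $\zeta$ is an independent standard complex Gaussian vector. The density $q_\sigma$ of $y$ is smooth and positive, and

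$$\int q_\sigma(y)\,e^{i(k,y)}\,dy=\chi(k)\,e^{-\sigma\|k\|^2}. \tag{7}$$

Write $b_j=(e_j,y)$. We claim that each detector has a smooth operator-valued function $F$ on $\mathbb R^J$, independent of the field state, such that

$$\rho_{\rm out}=\int q_3(y)\,F(b)\,dy,\qquad \|\partial_{j_1}\cdots\partial_{j_s}F\|_1\le K\,g_{j_1}\cdots g_{j_s}\quad(0\le s\le5). \tag{8}$$

For a controlled probe, dilate the operations to unitaries and insert the spectral projectors of the $A_j$. This gives the finite Feynman–Vernon sum [16]

$$\rho_{\rm out}=\sum_cX_c\,\chi(k_c),\qquad k_c=\sum_jc_je_j ,$$

where each $c_j$ is a difference of two eigenvalues of $A_j$, and the operators $X_c$ do not depend on the field state.

The function $\Omega(b)=\sum_cX_ce^{ic\cdot b}$ is the output in the vacuum when each $\phi(e_j)$ is replaced by $\phi(e_j)+b_j$. Differentiating with respect to $b_j$ inserts the map $i[A_j,\cdot\,]$, whose norm on trace-class operators is at most $g_j$. All the other steps are quantum channels, so $\|\partial_{j_1}\cdots\partial_{j_s}\Omega\|_1\le g_{j_1}\cdots g_{j_s}$ for every $s$. Now put

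$$F=\exp\Big[-3\sum_{i,j}\mathrm{Re}(e_i^\dagger e_j)\,\partial_i\partial_j\Big]\Omega=\sum_cX_c\,e^{3\|k_c\|^2}e^{ic\cdot b}.$$

Equation (7) gives the first part of (8). Expanding the exponential gives the second part, with $K=e^{3g^2}$.

For an absorber, the normally ordered characteristic function of the output is $z\mapsto\chi(\sqrt\eta\sum_az_af_a)$. Let $\hat n$ be the total number operator of the oscillators, and define

$$\tau=(1-3\eta)^{-m}\Big(\frac{-3\eta}{1-3\eta}\Big)^{\hat n}.$$

This is the thermal operator continued to occupation $-3\eta$, and its normally ordered characteristic function is $e^{3\eta\|z\|^2}$. Let $F$ be $\tau$ with oscillator $a$ displaced by $\sqrt\eta\,f_a^\dagger y$. Comparing characteristic functions with the help of (7) gives the first part of (8).

Each derivative of $F$ produces a commutator with $\sqrt\eta$ times a quadrature. Since $3\eta/(1-3\eta)\le1/3$, the trace norms of $\tau$ and of its commutators up to order five are bounded by a constant depending only on $m$. We take this constant as $K$.

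Equation (8) also shows that $\Delta$ is continuous. By (7) and Lévy's continuity theorem, the law of $b$ depends weakly continuously on the position of the detector. Hence $\rho_{\rm out}(x)$ is continuous in trace norm, while the set of classical outputs in (2) does not depend on $x$.

## 4. A classical wave for every quantum state

We now build a classical state from the first two derivatives of $u=\ln q_\sigma$. The construction follows Tweedie's formulas for the mean and variance of a signal observed in Gaussian noise [17]. We estimate its error by integration by parts, as in Stein's method [18].

For $k\in V$, let $\partial_k=\sum_lk_l\,\partial/\partial y_l$, and let $\bar\partial_k$ be its complex conjugate. Then $D_k=\partial_k+\bar\partial_k$ is the real derivative along $k$. Define a vector $S$, a Hermitian matrix $H$ and a symmetric bilinear form $M$ by

$$k^\dagger S=\bar\partial_ku,\qquad k^\dagger Hk=-\partial_k\bar\partial_ku,\qquad M(k,k')=\partial_k\partial_{k'}u .$$

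We call $M$ the *pair amplitude*. Expectations are over $y\sim q_\sigma$, and $\|X\|_2=(\mathbb E|X|^2)^{1/2}$.

### 4.1. Bounds on the derivatives

The quantum origin of $q_\sigma$ gives the inequality

$$H\le1/\sigma . \tag{9}$$

Indeed, by (7), $q_\sigma(y)=\sigma^{-n}Q'(y/\sqrt\sigma)$, where $Q'$ is the Husimi density of $\rho$ after a loss channel of transmissivity $1/\sigma$. For any state, $e^{\|z\|^2}Q'(z)$ is a sum of squared moduli of entire functions. The logarithm of such a sum has $\partial_k\bar\partial_k\ge0$ by the Cauchy–Schwarz inequality, and this is (9).

The derivatives of $u$ are conditional cumulants of the added noise. Let $s=\sigma-1\ge1$. For a unit vector $e$, let $\zeta_e=e^\dagger\zeta$ and $\zeta_e^\circ=\zeta_e-\mathbb E[\zeta_e|y]$. Differentiating the Gaussian convolution gives

$$\bar\partial_eu=-s^{-1/2}\,\mathbb E[\zeta_e|y],\qquad \bar\partial_e\bar\partial_{e'}u=s^{-1}\mathbb E[\zeta^\circ_e\zeta^\circ_{e'}|y],\qquad \bar\partial_e\partial_{e'}u=s^{-1}\big(\mathbb E[\zeta^\circ_e\bar\zeta^\circ_{e'}|y]-e^\dagger e'\big).$$

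Each third derivative is $-s^{-3/2}$ times a third central conditional moment. We have $\mathbb E|\zeta_e|^4=2$ and $\mathbb E|\zeta_e|^6=6$. The inequalities of Jensen and Hölder therefore give, for unit vectors,

$$\|\bar\partial_eu\|_2\le1,\qquad\|\bar\partial_eD_{e'}u\|_2\le1+2\sqrt2<4,\qquad\|\bar\partial_e\partial_{e'}\bar\partial_{e''}u\|_2\le8\sqrt6<20 . \tag{10}$$

In the same way, all derivatives of $u$ have finite moments of every order, uniformly in $\sigma\in[2,3]$. This justifies the differentiations under the expectation below, and the integration by parts $\mathbb E[X\,\partial u]=-\mathbb E[\partial X]$.

### 4.2. The construction and its error

Draw $y$ from $q_\sigma$. Then draw $\beta$ from the circular complex Gaussian with mean $y+\sigma S$ and covariance $\sigma-\sigma^2H$, which is nonnegative by (9). Averaging $|\beta\rangle\langle\beta|$ gives a classical state, whose characteristic function we call $\chi_\sigma$.

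Fix $k$. Abbreviate $\partial_k,\bar\partial_k,D_k$ to $\partial,\bar\partial,D$, and put $h=k^\dagger Hk$ and $\mu=M(k,k)$. For $0\le\lambda\le\sigma$, define

$$\Psi(\lambda)=\mathbb E\,e^{\Phi},\qquad\Phi=i(k,y)+i\lambda Du+(\sigma-2\lambda)\|k\|^2+\lambda^2h .$$

Equation (7) gives $\Psi(0)=\chi(k)$. Since $Du=(k,S)$, we also have $\Psi(\sigma)=\chi_\sigma(k)$. By (9), $\mathrm{Re}\,\Phi\le(\sigma-\lambda)^2\|k\|^2/\sigma$, so $e^\Phi$ is bounded.

Differentiating in $\lambda$,

$$\Psi'=\mathbb E\big[(iDu-2\|k\|^2+2\lambda h)\,e^\Phi\big].$$

Integration by parts replaces $iDu$ by $-iD\Phi$. Using $D(k,y)=2\|k\|^2$ and $D^2u=\mu+\bar\mu-2h$, we find

$$-iD\Phi=2\|k\|^2+\lambda(\mu+\bar\mu)-2\lambda h-i\lambda^2Dh .$$

The terms in $\|k\|^2$ and $h$ cancel. Moreover $Dh=-\bar\partial\mu-\partial\bar\mu$, so

$$\Psi'=\mathbb E\Big[\big(\lambda(\mu+\bar\mu)+i\lambda^2(\bar\partial\mu+\partial\bar\mu)\big)e^\Phi\Big].$$

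A second integration by parts gives $\mathbb E[(\bar\partial\mu)e^\Phi]=-\mathbb E[\mu(\bar\partial u+\bar\partial\Phi)e^\Phi]$, and similarly for $\partial\bar\mu$. We arrive at the exact identity

$$\chi_\sigma(k)-\chi(k)=\int_0^\sigma d\lambda\;\mathbb E\big[(\mu R+\bar\mu R')\,e^\Phi\big], \tag{11}$$

where

$$R=\lambda-i\lambda^2\bar\partial u+\lambda^2\|k\|^2+\lambda^3\bar\partial Du-i\lambda^4\bar\partial h , \tag{12}$$

and $R'$ is the same expression with $\partial$ in place of $\bar\partial$. Every term of (11) contains the pair amplitude. Thus $M$ controls all departures from classical behavior, including those in higher correlations.

### 4.3. The error seen by a detector

Put $k=\sum_jc_je_j$ with real $c_j$, and multiply (11) by $e^{-3\|k\|^2}$. By (7), the left side is the Fourier transform of the difference between two laws of $b$: the one under $q_3$ for the classical state, and the one under $q_3$ for $\rho$. On the right side,

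$$e^{\Phi-3\|k\|^2}=\exp\big[i(k,y+\lambda S)-k^\dagger\Gamma k\big],\qquad\Gamma=3-\sigma+2\lambda-\lambda^2H\ge3-\frac{(\sigma-\lambda)^2}{\sigma}\ge0 .$$

For fixed $\lambda$ and $y$, this is the Fourier transform of a Gaussian probability measure $\gamma$ in $b$. The factor $\mu R+\bar\mu R'$ is a polynomial $\mathcal P(c)$ of degree five, with coefficients depending on $\lambda$ and $y$. Fourier inversion and (8) now give

$$\rho^{\rm cl}_{\rm out}-\rho_{\rm out}=\int_0^\sigma d\lambda\;\mathbb E\int\big[\mathcal P(-i\nabla_b)F\big]\,d\gamma . \tag{13}$$

More precisely, inversion proves this formula for smooth scalar functions of compact support. A cutoff and dominated convergence extend it to $\mathrm{Tr}(OF)$ for every bounded observable $O$.

Expand $\mu=\sum_{i,j}c_ic_jM(e_i,e_j)$, and expand (12) in the same way. By (8), each factor $c_j$ costs $g_j$. The Cauchy–Schwarz inequality and (10) bound the trace norm of (13) by

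$$2K\sum_{i,j}g_ig_j\|M(e_i,e_j)\|_2\int_0^3d\lambda\,\big(\lambda+\lambda^2g+\lambda^2g^2+4\lambda^3g^2+20\lambda^4g^3\big).$$

Twice the integral is $9+18g+180g^2+1944g^3\le9(1+6g)^3$.

Finally, we choose $\sigma$ uniformly in $[2,3]$ and mix the corresponding classical states. From now on, expectations involving $M$ include this choice. With $w_j=g_j/g$, convexity gives

$$\Delta(x)^2\le\varepsilon^2\sum_{i,j}w_iw_j\,\mathbb E\,|M(e_{i,x},e_{j,x})|^2 \tag{14}$$

whenever the modes $e_{j,x}$ lie in $V$. Neither $M$ nor the classical state depends on the detector or on $x$.

## 5. Fisher information limits the pair amplitude

At fixed $\sigma$, consider the Fisher matrix $I(\sigma)=\mathbb E[SS^\dagger]$. Integration by parts shows that it equals $\mathbb E[H]$, so (9) gives $0\le I(\sigma)\le1/\sigma$.

We use the standard dissipation of Fisher information under the heat flow [19], which also underlies Eldan's decomposition of measures into weakly correlated pieces [20]. In our variables it is derived as follows. Let

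$$\mathcal L=\sum_l\partial_l\bar\partial_l,\qquad\mathcal D=\sum_l\big[(\bar\partial_lu)\,\partial_l+(\partial_lu)\,\bar\partial_l\big].$$

Equation (7) gives $\partial_\sigma q_\sigma=\mathcal Lq_\sigma$, and hence $\partial_\sigma u=\mathcal Lu+\sum_l|\partial_lu|^2$. The function $G=\bar\partial_ku$ therefore obeys $\partial_\sigma G=(\mathcal L+\mathcal D)G$, so that

$$\partial_\sigma|G|^2=(\mathcal L+\mathcal D)|G|^2-\sum_l\big(|\partial_lG|^2+|\bar\partial_lG|^2\big).$$

When we differentiate $\int q_\sigma|G|^2$, the derivative of $q_\sigma$ adds another $\mathbb E[\mathcal L|G|^2]$. Since $\mathbb E[\mathcal DX]=-2\,\mathbb E[\mathcal LX]$, only the last sum survives:

$$\frac{d}{d\sigma}\,k^\dagger I(\sigma)k=-\mathbb E_{q_\sigma}\big[\|Hk\|^2+\|M(k,\cdot)\|^2\big]. \tag{15}$$

Integrating from $2$ to $3$ gives, for every state,

$$\mathbb E\,\|M(k,\cdot)\|^2\le k^\dagger I(2)k\le\tfrac12\|k\|^2 . \tag{16}$$

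The total squared pair amplitude between one mode and all others is thus at most $1/2$. Together with (14), this already recovers the weak-coupling bound $\Delta\le\varepsilon/\sqrt2$.

If the graviton number is finite, $y$ has covariance $\sigma+N_V$, where $N_V$ is the compression of $N$ to $V$. From $\mathbb E[(y-\mathbb Ey)S^\dagger]=-1$ we obtain the Cramér–Rao inequality $I(\sigma)\ge(\sigma+N_V)^{-1}$. Hence

$$\mathbb E_{q_\sigma}\mathrm{Tr}H^2\ge\mathrm{Tr}\,I(\sigma)^2\ge\mathrm{Tr}(\sigma+N_V)^{-2}.$$

Summing (15) over an orthonormal basis and integrating, we bound the Hilbert–Schmidt (HS) norm of $M$:

$$\mathbb E\|M\|^2_{\rm HS}\le\frac n2-\mathrm{Tr}\frac1{3+N_V}-\int_2^3d\sigma\,\mathrm{Tr}\frac1{(\sigma+N_V)^2}=\mathrm{Tr}\frac{N_V}{2(2+N_V)}\le\frac{\mathcal N}2 . \tag{17}$$

The last step uses the min–max principle, by which each ordered eigenvalue of $N_V$ is at most the corresponding eigenvalue of $N$.

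## 6. The area law

So far we have not used propagation. It enters through the fact that detectors at different spacetime points draw on nearly orthogonal two-graviton states.

### 6.1. Two-graviton phase space

Let $Z$ be an HS bilinear form, and let $f,f'$ be square-integrable tensor-valued functions, not necessarily TT. Then

$$\int d^4x\,|Z(f_x,f'_x)|^2\le\frac{\ell(f)^2\ell(f')^2}{8\pi}\,\|Z\|_{\rm HS}^2 . \tag{18}$$

The argument is the one used for bilinear estimates on the wave equation [21,22]. Let $p,p'$ be null four-momenta, and define

$$d\Pi_P=\frac{d^3p\,d^3p'}{(2\pi)^6}\,(2\pi)^4\delta^{(4)}(P-p-p').$$

The Fourier transform of $Z(f_x,f'_x)$ in $x$ is $\int d\Pi_P\,Z(\mathbf p,\mathbf p')\cdot f(\mathbf p)\otimes f'(\mathbf p')$. Its squared modulus is at most

$$\int d\Pi_P\,|Z|^2\;\times\;\ell(f)^2\ell(f')^2\int\frac{d\Pi_P}{4|\mathbf p||\mathbf p'|}.$$

The last integral is the massless two-body phase space, which equals $1/8\pi$ for every future timelike $P$. Integrating over $d^4P/(2\pi)^4$ and using Plancherel's theorem proves (18).

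### 6.2. Bursts

Fix a compact spacetime region $\Lambda$ and a number $\delta>0$. Choose a finite grid in $\Lambda$, let $V$ be spanned by the detector modes at the grid points, and extend $M$ by zero on $V^\perp$.

By (16), $\|M(f,f')\|_2\le\|f\|\|f'\|/\sqrt2$. The right side of (14) is therefore uniformly continuous in $x$, with a modulus independent of $V$. The left side is uniformly continuous on $\Lambda$. For a fine enough grid, we conclude that

$$\Delta(x)^2\le\varepsilon^2\sum_{i,j}w_iw_j\,\mathbb E|M(e_{i,x},e_{j,x})|^2+\delta\qquad\text{for all }x\in\Lambda . \tag{19}$$

Integrate over $\Lambda$, and apply (18) with $Z=M$, followed by (17). Sending $\delta$ to zero and then enlarging $\Lambda$ proves Result 1.

### 6.3. Arbitrary states

For a general state $\mathcal N$ may be infinite, and we must count only the modes that reach the region of interest. Write $e_j=v\,d_j$, where $v(\mathbf p)$ is real, bounded and square integrable, and the $d_j$ are modes. We can always take $v=(1+\ell^2|\mathbf p|^2)^{-1}$. For modes supported in $B$, we can instead take $v$ to be the indicator of $B$ and $d_j=e_j$. Put

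$$\nu=2\int\frac{d^3p}{(2\pi)^3}\,v^2,\qquad\ell_d=\max_j\ell(d_j),\qquad W(\mathbf x)=1+\frac{|\mathbf x|^2}{L^2}.$$

Multiplication by $W$ in position space is the operator $\hat W=1-L^{-2}\nabla_{\mathbf p}^2$. Let $Y=\Pi_{\rm TT}\,v\,\hat W^{-1}$, where the TT projector $\Pi_{\rm TT}$ has rank two at each momentum. Then

$$\|Y\|^2_{\rm HS}=\nu\int\frac{d^3x}{W^2}=\pi^2\nu L^3 .$$

Define $Z(f,f')=M(Yf,f')$. Applying (16) to the image under $Y$ of an orthonormal basis, we find

$$\mathbb E\|Z\|^2_{\rm HS}\le\tfrac12\pi^2\nu L^3,\qquad M(e_{i,x},e_{j,x})=Z(\hat Wd_{i,x},\,e_{j,x}). \tag{20}$$

The phase $\theta=|\mathbf p|t-\mathbf p\cdot\mathbf x$ has gradient $t\hat{\mathbf p}-\mathbf x$ and Laplacian $2t/|\mathbf p|$. For any mode $d$, it follows that

$$\hat Wd_x=W(\mathbf x)\,d_x+\frac{e^{i\theta}}{L^2}\Big[t^2d-2t\,(\mathbf x\cdot\hat{\mathbf p})\,d-2it\Big(\frac d{|\mathbf p|}+\hat{\mathbf p}\cdot\nabla d\Big)+2i\,\mathbf x\cdot\nabla d-\nabla^2d\Big]. \tag{21}$$

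By (1), each function of $\mathbf p$ in the bracket is square integrable and has finite length $\ell(\cdot)$.

Now restrict to $|t|\le T\le L$, with $L\ge\ell$, and divide (21) by $W(\mathbf x)$. Since $|\mathbf x|/W\le L/2$, the result is $d_x$ plus finitely many translates of fixed functions, whose coefficients are $O((T+\ell)/L)$ uniformly in $\mathbf x$. Applying (18) to each term and using Minkowski's inequality,

$$\int_{|t|\le T}\frac{d^4x}{W^2}\,|M(e_{i,x},e_{j,x})|^2\le\frac{\ell^2}{8\pi}\Big(\ell_d+C_1\frac{T+\ell}{L}\Big)^2\|Z\|^2_{\rm HS},$$

where $C_1$ depends only on the modes. We combine this with (19) and (20), send $\delta$ to zero, and enlarge $\Lambda$. For every state, we obtain

$$\int_{|t|\le T}d^4x\,\frac{\Delta(x)^2}{W(\mathbf x)^2}\le\varepsilon^2\,\frac{\pi\nu L^3}{16}\,\ell^2\Big(\ell_d+C_1\frac{T+\ell}L\Big)^2 . \tag{22}$$

Taking $T=L$ and using $W\le2$ for $|\mathbf x|\le L$ proves Result 2.

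### 6.4. Backgrounds

For a homogeneous state, $\Delta$ depends only on $t$, and the left side of (22) equals $\pi^2L^3\int_{-T}^Tdt\,\Delta^2$. Divide by $\pi^2L^3$, send $L$ to infinity, and then send $T$ to infinity. This proves Result 3, with $T_*=\nu\ell^2\ell_d^2/16\pi$.

If the state is also stationary, $\Delta$ is constant, and (6) forces it to vanish. Apply this to an absorber with $\eta=1/12$, coupled to an orthonormal basis of any finite-dimensional space $V$. Its output is a trace-norm limit of mixtures of coherent states. The function $k\mapsto\chi(\sqrt\eta\,k)$ on $V$ is therefore a pointwise limit of positive-definite functions, and so is positive definite.

Rescaling the argument preserves this property, and $\chi$ is continuous on $V$. By Bochner's theorem, the state on $V$ is a mixture of coherent states. Since $V$ was arbitrary, Result 4 follows.

## 7. Quantum signatures of bursts and backgrounds

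### 7.1. The bounds are optimal

Consider a qubit probe prepared in $(|0\rangle+|1\rangle)/\sqrt2$, with a single coupling $A=g|1\rangle\langle1|$ to a mode $e$. We take $g\le1$, so that $\varepsilon$ is of order $g^2$. The final coherence of the qubit is $\frac12e^{-g^2/2}\chi(ge_x)$. Every classical state has $|\chi|\le1$, so

$$\Delta(x)\ge\tfrac12e^{-g^2/2}\big(|\chi(ge_x)|-1\big). \tag{23}$$

First take a squeezed vacuum in the mode $e$ itself, for which $\mathcal N=\tanh^2r$. With $z=e^\dagger e_x$,

$$\ln\chi(ge_x)=\tfrac12g^2\big[(1-e^{-2r})(\mathrm{Re}\,z)^2-(e^{2r}-1)(\mathrm{Im}\,z)^2\big].$$

For $0<r\le1$, Eq. (23) gives $\Delta\gtrsim\varepsilon r$ on a fixed neighborhood of the origin. Hence (4) is attained up to a constant. Letting $r\to0$ shows that the square of $\Delta$ in (4) cannot be replaced by a smaller power.

Next take a homogeneous squeezed vacuum that pairs $\mathbf p$ with $-\mathbf p$ in a spherical shell of outer radius $\omega$. For modes in the shell it is defined by

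$$\langle e^{i\phi(f)}\rangle=\exp\Big[-\tfrac12\big(e^{-2r}\|f_+\|^2+e^{2r}\|f_-\|^2\big)\Big],\qquad f_\pm(\mathbf p)=\tfrac12\big[f(\mathbf p)\pm\overline{f(-\mathbf p)}\big].$$

Choose $e=e_+$ supported in the shell. Then $\|(e_x)_-\|^2\le\omega^2t^2$, and

$$\ln\chi(ge_x)\ge\tfrac12g^2\big[1-e^{-2r}-2\,\omega^2t^2\sinh2r\big].$$

For fixed $r>0$, we have $\Delta\gtrsim\varepsilon$ throughout space during a fixed interval around $t=0$. The left side of (5) is thus at least a constant times $\varepsilon^2L^3$, so the area law is optimal in both $L$ and $\varepsilon$. The same example shows that Result 4 fails without stationarity.

### 7.2. Consequences for observations

Let us return to the event with $10^{67}$ squeezed gravitons considered in Ref. [4]. If they occupy $n$ modes, then $\mathcal N<n$. By (4), the set of points where $\Delta\ge\kappa\varepsilon$ has four-volume at most

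$$\frac{n\,\ell^4}{16\pi\kappa^2}.$$

The squeezing parameter does not appear. Raising it can make the noise arbitrarily loud, but outside this set a classical wave reproduces all the statistics of that noise to within $\kappa\varepsilon$. The same conclusion holds for Fock states, cat states and arbitrary entangled states of the $n$ modes.

For a background, suppose that the detector modes lie in a narrow shell of radius $\omega$ and width $\delta\omega$. Let $\xi$ be the largest ratio of the peak of $|e_j(\mathbf p)|^2$ to its mean over the shell. Then $\nu\approx\omega^2\delta\omega/\pi^2$ and $\ell^2\approx4\omega\xi/\nu$, so

$$T_*\approx\frac{\pi\xi^2}{\delta\omega}.$$

Over any interval of length $T_0$, the root mean square of $\Delta$ is at most $\varepsilon\sqrt{T_*/T_0}$. For a bandwidth of $10$ Hz and $T_0=10^{17}$ s, this is below $10^{-9}\xi\,\varepsilon$. The factor $\sqrt{T_*/T_0}$ comes on top of the weak-coupling suppression, and requires no assumption about the correlations of the background.

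In the stationary case the obstruction is exact. Result 4 is a property of the field state, so it applies to any apparatus coupled to finitely many modes, regardless of its coupling strength, initial state or integration time. The highly squeezed detectors that can overcome the suppression in Ref. [7] do not evade it. The classical wave need not be Gaussian: a plane wave with a uniformly random phase is a homogeneous and stationary example.

### 7.3. Scope

The classical states in (2) include the vacuum, with its fluctuations. Our results therefore limit what can be learned from the *state of the incoming wave*. They do not exclude tests based on spontaneous graviton emission, on gravitationally mediated entanglement [4], or on the vacuum response of a squeezed detector [9].

Results 1–3 concern one run of a fixed detector, or of a fixed network treated as one detector. They are integrated bounds, and cannot exclude a state arranged to focus its nonclassicality on one laboratory at one time.

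We have also assumed free propagation in infinite flat spacetime. Infinite space is essential for Result 4, since in a periodic box a Fock state of one plane wave is homogeneous, stationary and nonclassical. The assumption of flatness covers a spatially flat radiation-dominated universe, where the rescaled tensor field obeys the flat wave equation in conformal time. We have not treated other curved backgrounds.

## 8. Conclusions

We have shown that the nonclassical signatures of freely propagating GWs obey an optimal area law. Any state can be approximated by a classical wave with an error controlled by a single pair amplitude. Fisher information limits the total size of that amplitude, and the two-graviton phase space limits how much of spacetime it can cover.

This extends the coarse-graining obstruction of Refs. [7–9] from independent or Gaussian modes to all states, and makes it exact for homogeneous stationary backgrounds. It also changes the question raised in Ref. [4] about sources of quantum gravitational radiation. Arbitrarily strong squeezing of a few modes is visibly nonclassical only in a bounded four-volume. A useful source must therefore either occupy many modes or concentrate its quantum correlations on the detector.

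**Abbreviations.** GW: gravitational wave. HS: Hilbert–Schmidt. TT: transverse traceless.
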